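\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb N}
\newcommand{\sN}{{}^*\bN}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{First-Order Rigid II$_1$ Factors}
\author{Claude}
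\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit non-amenable II$_1$ factors that are determined by their ultrapowers among all effectively presented factors. Let $G$ be a finitely presented ICC group with property (T) and let $M=L(G\wr S_\infty)$. We show that if $H$ is any recursively presented group and $L(H)$ is elementarily equivalent to $M$, then $L(H)\cong M$. The same holds for $L(H\wr S_\infty)$, where $H$ is an arbitrary countable group, and this leads to a W$^*$-superrigidity theorem for ultrapowers. The proof starts from a general fact: a single formula defines every finite subset of every McDuff factor.
\end{abstract}
\maketitle

\section{Introduction}

Ultrapowers have long served as a device for handling central sequences in II$_1$ factors, and the basic classification problem in the model theory of these algebras asks how much of a factor can be read off from its ultrapower. Two factors are \emph{elementarily equivalent}, written $M\equiv N$, when they have isomorphic ultrapowers. Much is necessarily lost, since every elementary equivalence class contains continuum many separable factors \cite[Theorem 4.3]{FHS}. Progress has come from invariants that separate the members of particular families. Central sequences distinguish McDuff's factors \cite{BCI} and single out the uniformly super McDuff factors \cite{GJKP}. Full factors were separated in \cite{CIKE}, and matrix ultraproducts in \cite{AT2,AG}. Peterson \cite{Pe} brought deformation/rigidity theory to the subject, showing in particular that free group factors are not elementarily equivalent to property (T) factors.

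In this paper we ask whether elementary equivalence can force \emph{isomorphism}, with no structural assumption on the second factor. For groups this happens once the competitors are required to be finitely generated, a phenomenon known as first-order rigidity \cite{Ni,ALM}. For factors, we require only that the competitor can be written down, in the following generous sense.

\begin{defn*}
A II$_1$ factor $N$ is \textbf{arithmetical} if there is a $\|\cdot\|_2$-dense sequence $(a_i)$ in $(N)_1$ such that the relations $\operatorname{Re}\tau(w)<r$ and $\operatorname{Im}\tau(w)<r$, between $*$-monomials $w$ in the $a_i$ and rationals $r$, are first-order definable in $(\bN,+,\cdot)$.
\end{defn*}

If $H$ is an ICC group with arithmetical word problem, then $L(H)$ is arithmetical. This covers all finitely presented and all recursively presented groups.

Let $S_\infty$ be the group of finitely supported permutations of a countably infinite set. We write $G\wr S_\infty=(\bigoplus G)\rtimes S_\infty$ for the permutational wreath product and, for a tracial von Neumann algebra $Q$, we write $Q\wr S_\infty=Q^{\otimes\infty}\rtimes S_\infty$. Thus $L(G\wr S_\infty)=L(G)\wr S_\infty$. Our main result is the following.

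\begin{main}\label{A}
Let $G$ be an infinite ICC group with property (T) and arithmetical word problem, for example $\mathrm{SL}_3(\mathbb Z)$, and let $M=L(G\wr S_\infty)$. For a separable II$_1$ factor $N\equiv M$, the following are equivalent:
\begin{enumerate}
\item $N\cong M$.
\item $N$ is arithmetical.
\item $N\cong Q\wr S_\infty$ for some tracial von Neumann algebra $Q$.
\end{enumerate}
In particular, for every recursively presented group $H$, we have $L(H)\equiv M$ if and only if $L(H)\cong M$.
\end{main}

To our knowledge, no non-amenable factor was previously known to have this last property. Some hypothesis on $N$ is unavoidable, by the result of \cite{FHS} quoted above. Note that item (3) carries no computability assumption. Combining it with the work of Chifan, Ioana, Osin, and Sun \cite{CIOS}, we can recover the group itself from the ultrapower:

\begin{main}\label{B}
Let $G$ be as in Theorem \ref{A} and let $Q$ be a separable full II$_1$ factor. If $Q\wr S_\infty\equiv L(G\wr S_\infty)$, then $Q$ is an amplification of $L(G)$. Moreover, $G$ can be chosen so that, for every countable ICC group $H$ that is not inner amenable,
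\[
L(H\wr S_\infty)\equiv L(G\wr S_\infty)\quad\Longleftrightarrow\quad H\cong G.
\]
\end{main}

The difficulty is that an isomorphism of ultrapowers need not come from maps between the factors, and a formula controls only a bounded number of elements at a time. We first show that, for McDuff factors, the second limitation disappears. Below, $d(x,x')=\max_i\|x_i-x_i'\|_2$.

\begin{main}\label{C}
For each $r\geq1$, there is a nonnegative formula $\varphi_r(x,y)$, which is $1$-Lipschitz in the $r$-tuple $x$, with the following property. For every McDuff factor $N$, every nonempty finite $X\subseteq (N)_1^r$, and every $\eta>0$, there is a tuple $y$ from $(N)_1$ such that
\[
|\varphi_r(x,y)-d(x,X)|\leq\eta\qquad\text{for all }x\in (N)_1^r.
\]
\end{main}

Given Theorem \ref{C}, the proof of Theorem \ref{A} runs as follows. Under either (2) or (3), an isomorphism $\theta:M^\cU\to N^\cU$ preserves ultraproducts of finite sets, and so induces an automorphism of the ultrapower of $(\bN,+,\cdot)$. As $M$ is arithmetical, this automorphism can be cancelled. Then $\theta$ yields uniformly approximate homomorphisms defined on all of $(M)_1$. We correct these to genuine embeddings of the property (T) factors $L(G\wr S_n)$ into $N$, and assemble the embeddings into an isomorphism.

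Several ingredients have antecedents. Quantum expanders were used for model-theoretic purposes in \cite{GJKP}, at the suggestion of Ioana, and in \cite{FJP}. The closest precursor of Theorem \ref{C} is due to Alekseev and Thom \cite{AT2}, who showed that internal subalgebras of matrix ultraproducts are definable over six parameters and are preserved by isomorphisms. The same authors proved trace-norm stability for approximate homomorphisms of the hyperfinite factor $\R$ \cite{AT1}. We need such a statement without amenability and use commuting conjugates instead, guided by their role in bounded cohomology \cite{Mo}.

Our methods leave the following open.

\smallskip
\noindent\textbf{Question D.} Is every separable group factor that is elementarily equivalent to $M$ isomorphic to $M$? Is every arithmetical factor that is elementarily equivalent to $L(G)$, or to $L(G)\otimes\R$, isomorphic to it?

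\subsection*{Organization of the paper}
Section 2 fixes notation and collects perturbation lemmas. Theorem \ref{C} is proved in Section 3. Section 4 introduces standard factors and shows that (2) and (3) each imply standardness. Section 5 treats approximate homomorphisms, and Section 6 uses them to lift isomorphisms of ultrapowers. Theorems \ref{A} and \ref{B} are proved in Section 7.

\section{Preliminaries}

\subsection{Conventions}
Factors other than ultrapowers are separable. Formulas are those of continuous logic for tracial von Neumann algebras, with variables ranging over the unit ball. The McDuff property is preserved by elementary equivalence \cite{FHS}. By the Keisler--Shelah theorem \cite[Theorem 5.7]{BBHU}, if $M\equiv N$, then $M^\cU\cong N^\cU$ for some ultrafilter $\cU$, which we may and always do take to be countably incomplete. The letter $k$ denotes an index for $\cU$, and limits in $k$ are along $\cU$. We also fix a nonprincipal ultrafilter $\omega$ on $\bN$.

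For a von Neumann subalgebra $A\subseteq N$, we have
\begin{equation}\label{comm}
d(x,A'\cap N)\leq\sup_{u\in U(A)}\|[u,x]\|_2\leq 2\,d(x,A'\cap N).
\end{equation}
In particular, $(\prod_\cU A_k)'\cap N^\cU=\prod_\cU(A_k'\cap N)$. We view $N$ as a corner of $N^\infty=N\otimes B(\ell^2)$, with $1$ always denoting the unit of $N$. For a map $\Theta$, we put $\|\Theta\|_{\infty,2}=\sup_{\|x\|\leq1}\|\Theta(x)\|_2$. We abbreviate ``completely positive'' to c.p.

To see that $L(H)$ is arithmetical when $H$ has arithmetical word problem, list the elements $a\in\mathbb Q(i)[H]$ satisfying $\tau((a^*a)^n)\leq1$ for all $n$.

\subsection{Wreath products}
Let $Q$ be a tracial von Neumann algebra. For $I\subseteq\{1,2,\dots\}$, let $Q_I=Q^{\otimes I}\rtimes\Sym(I)\subseteq Q\wr S_\infty$, where $\Sym(I)$ consists of the finitely supported permutations. We write $Q_n$ and $Q_{>n}$ when $I=[1,n]$ and $I=(n,\infty)$, and $Q^{(i)}$ for the $i$th copy of $Q$. The canonical unitaries are denoted $u_s$. Inspecting Fourier coefficients gives $(Q_{>n})'\cap(Q\wr S_\infty)=Q_n$. If $Q$ is a II$_1$ factor, then also $(Q^{\otimes I})'\cap(Q\wr S_\infty)=Q_{I^c}$ for finite $I$; in this case, each $Q_n$ is a II$_1$ factor and $Q\wr S_\infty$ is McDuff.

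\subsection{Spectral gap and perturbations}
The following consequence of Hastings' theorem \cite{Ha} is recorded in \cite[Subsection 4.3]{GJKP}.

\begin{fact}\label{exp}
There are constants $D$ and $C_0$ such that every matrix subfactor $A$ of a II$_1$ factor $N$ contains unitaries $q_1,\dots,q_D$ with $d(x,A'\cap N)\leq C_0\max_i\|[q_i,x]\|_2$ for all $x\in N$.
\end{fact}

We call such a tuple an \textbf{expander} for $A$.

\begin{lem}\label{T}
Let $B$ be the von Neumann algebra of a property (T) group. There is a finite set $F\subseteq U(B)$, which we call a \textbf{Kazhdan set}, with the following property. If $\Theta:B\to N$ is a normal c.p.\ contraction with $\|\Theta(u)\|_2^2\geq1-\ep$ for $u\in F$, then $\|\Theta(u)\|_2^2\geq1-17\ep$ for all $u\in U(B)$.
\end{lem}

\begin{proof}
In every unitary representation of the group, a fixed large power of the lazy random walk operator is within $1/2$ of the projection onto the invariant vectors. Let $F\ni1$ be its support. Then any vector $\xi$ in a normal $B$-bimodule is within $2\max_{u\in F}\|u\xi-\xi u\|$ of a central vector. By complete positivity, there is such a vector with $\langle x\xi y,\xi\rangle=\tau(\Theta(x)\Theta(y))$. It satisfies $\|u\xi-\xi u\|^2=2\|\Theta(1)\|_2^2-2\|\Theta(u)\|_2^2$ for $u\in U(B)$, and the lemma follows.
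\end{proof}

From now on, $o(1)$ denotes a quantity bounded by a universal function of $\ep$ that tends to $0$ with $\ep$. The next lemma consists of standard arguments going back to Christensen \cite{Ch}; see also \cite{PSS}.

\begin{lem}\label{pert}
Let $B$ be a finite factor, let $N$ be a II$_1$ factor, and let $\ep$ be small.
\begin{enumerate}
\item If $\Theta:B\to N$ is a normal c.p.\ contraction with $\|\Theta(u)\|_2\geq1-\ep$ on $U(B)$, then there is a normal $*$-homomorphism $\rho:B\to N^\infty$ with $\|\rho-\Theta\|_{\infty,2}=o(1)$.
\item If $\rho:B\to pN^\infty p$ is a unital embedding whose relative commutant is a II$_1$ factor and $\|p-1\|_2\leq\ep$, then there is a unital embedding $\rho':B\to N$ with $\|\rho'-\rho\|_{\infty,2}=o(1)$. It is obtained from $\rho$ by amplifying in the relative commutant.
\item If $\rho,\rho':B\to N$ are unital embeddings with $\|\rho-\rho'\|_{\infty,2}\leq\ep$, then they have a nonzero intertwiner. If both relative commutants are factors, then $\rho=\Ad(u)\rho'$ for a unitary $u$ with $\|u-1\|_2=o(1)$.
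\item If $B_0\subseteq B$ is a von Neumann subalgebra with $d(x,B_0)\leq\ep$ on $(B)_1$, then there is a unique projection $f\in B_0'\cap B$ with $\tau(f)>1/2$ and $fBf=B_0f$. Moreover, $\tau(f)=1-o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
If a projection $e$ of finite trace is moved by $o(1)$ in $2$-norm under conjugation by a group of unitaries, then it is within $o(1)$ of an invariant projection. Indeed, take a spectral projection of the element of least norm in the closed convex hull of its orbit.

(1) Dilate $\Theta$ as $\Theta(x)=1\pi(x)1$, where $\pi:B\to N^\infty$ is a normal, possibly non-unital, $*$-homomorphism. Apply the above to $e=1$ and the unitaries $\pi(u)+\pi(1)^\perp$, and cut $\pi$ by the resulting projection.

(2) Identify $N^\infty$ with $pN^\infty p\otimes B(\ell^2)$, so that $p$ becomes $p\otimes e_{11}$. The relative commutant of $\rho\otimes\mathrm{id}_{\ell^2}$ is a II$_\infty$ factor, so it contains a projection $p'$ of trace one with $p'\leq p$ or $p'\geq p$. Cut by $p'$ and conjugate by a partial isometry from $p'$ to $1$ that is close to $1$.

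(3) The element of least norm in the closed convex hull of $\{\rho(u)\rho'(u)^*\}$ is an intertwiner within $\ep$ of $1$, and its polar part is within $o(1)$ of $1$. If the two relative commutants are factors, then the existence of a nonzero intertwiner makes the relative commutant of $\rho\oplus\rho'$ in $M_2(N)$ a factor. So the polar part extends to a unitary intertwiner.

(4) Central projections of $B_0$ almost commute with $U(B)$ and thus have trace near $0$ or $1$. Hence $Z(B_0)$ has an atom of trace $1-o(1)$, and we may assume that $B_0$ is a factor. Applied to the Jones projection, the first paragraph gives a projection $f\in B_0'\cap B$ with $\|JfJ-e_{B_0}\|_{2,\Tr}=o(1)$. Then $\tau(f)=1-o(1)$ and $[fBf:B_0f]=\tau(f)\Tr(JfJ)<2$, so this index is $1$ by \cite{Jo}. Any projection as in the statement is minimal in $B_0'\cap B$, and two minimal projections of trace greater than $1/2$ coincide.
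\end{proof}

\section{Defining finite sets in McDuff factors}

Call a class of pairs $(N,X)$, with $X\subseteq(N)_1^r$, \textbf{uniformly definable} if one formula $\varphi(x,y)$ satisfies the conclusion of Theorem \ref{C} for all of them. We make two remarks. First, one may quantify over such sets: if $f$ is $L$-Lipschitz, then $\inf_x(f(x)+L\varphi(x,y))$ is within $L\eta$ of $\inf_{x\in X}f(x)$. Second, it is enough to find a constant $C$ and a formula $\psi\geq0$ such that, for each pair and each $\eta$, suitable parameters give
\begin{equation}\label{crit}
\psi\leq\eta\text{ on }X\qquad\text{and}\qquad d(\cdot,X)\leq C\psi+\eta.
\end{equation}
One can then take $\varphi(x)=\inf_{x'}(d(x,x')+C\psi(x'))$, which is $1$-Lipschitz.

For instance, $U(N)$ is uniformly definable. If $A$ ranges over matrix subfactors, then so is $(A'\cap N)_1$, by Fact \ref{exp}. Hence so are $(A)_1$ and $U(A)$, by \eqref{comm} applied to $A'\cap N$. The next proof is a version of the linearity test of \cite{BLR}.

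\begin{lem}\label{cyc}
The finite cyclic groups of unitaries lying in matrix subfactors of II$_1$ factors are uniformly definable.
\end{lem}

\begin{proof}
Let $S^m=1$, and choose a subfactor $M_m(\bC)\otimes M_m(\bC)$ commuting with $S$. Let $A$ be its first tensor factor, with matrix units $e_{ij}$, cyclic shift $c$, and clock matrix $z$. Let $\Sigma$ be the flip unitary and put $W=\sum_le_{ll}\otimes c^l$, so that $W(z^ac^b\otimes1)W^*=z^ac^b\otimes c^b$. For $v=\sum v_{ab}z^ac^b\in U(A)$, set $f(v)=\|WvW^*-v\Sigma v\Sigma\|_2$. Then
\[
f(v)^2=2-2\sum_{a,b}|v_{ab}|^2\operatorname{Re}v_{0b}=\sum_{a,b}|v_{ab}|^2\,\|v-c^b\|_2^2.
\]
So $f$ vanishes on $\langle c\rangle$ and $d(v,\langle c\rangle)\leq f(v)$. The unitary $V=\sum_lS^le_{ll}$ satisfies $Vc^jV^*c^{-j}=S^j$. Therefore $\psi(x)=\inf_{v\in U(A)}(\|x-VvV^*v^*\|_2+2f(v))$ satisfies \eqref{crit} for $X=\langle S\rangle$.
\end{proof}

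\begin{lem}\label{frame}
There is a constant $C_1$ with the following property. Let $N=B\otimes\R$ be a II$_1$ factor, let $F\subseteq U(B)$ be finite, and let $\eta>0$. Then there are a matrix subfactor $A\subseteq\R$ and unitaries $a_0,\dots,a_D\in B\otimes A$ such that
\[
\max_{u\in F}\|[u,w]\|_2\leq C_1\max_i\|[a_i,w]\|_2+\eta\qquad\text{for all }w\in(N)_1.
\]
\end{lem}

\begin{proof}
The operator $\Lambda=\frac12+\frac1{4|F|}\sum_{u\in F}(\Ad u+\Ad u^*)$ is a positive contraction on $L^2(N)$. Take $n\geq2|F|/\eta^2$. For $u\in F$ and $w\in(N)_1$, we have
\[
\|[u,\Lambda^nw]\|_2^2\leq4|F|\,\langle(1-\Lambda)\Lambda^{2n}w,w\rangle\leq\eta^2.
\]
Write $\Lambda^n=\frac1L\sum_{l=1}^L\Ad u_l$ with $u_l\in U(B)$. Take $A\cong M_L(\bC)$ with expander $a_1,\dots,a_D$, and let $a_0=\sum_lu_l\otimes e_{ll}$. If $w$ commutes with $A$, then
\[
\|[a_0,w]\|_2^2=2\langle(1-\Lambda^n)w,w\rangle\geq2\|w-\Lambda^nw\|_2^2,
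\]
so $\|[u,w]\|_2\leq\sqrt2\,\|[a_0,w]\|_2+\eta$. In general, apply this to $E_{A'\cap N}(w)$ and use Fact \ref{exp}.
\end{proof}

The idea is now to multiply the elements of $X$ together, each under the control of its own matrix algebra. Each element can be read off from the product up to a unitary conjugation, and Lemma \ref{frame} removes that ambiguity.

\begin{proof}[Proof of Theorem \ref{C}]
Every contraction in $N$ is the average of two unitaries. After doubling $r$, we may thus assume that $X=\{x_0,\dots,x_{m-1}\}$ consists of tuples of unitaries. After an arbitrarily small perturbation, we may assume that their entries lie in $B$, where $N=B\otimes\R$. Apply Lemma \ref{frame} to these entries to obtain $A$ and $a=(a_0,\dots,a_D)$. Put $y_j=(x_j,a)$, a tuple of length $s=r+D+1$.

Choose a subfactor $M_{s+1}(\bC)^{\otimes m}$ commuting with $B\otimes A$. Let $(e^j_{il})_{0\leq i,l\leq s}$ be the matrix units of its $j$th tensor factor, and let $S$ be the unitary of order $m$ that permutes these factors cyclically, so that $e^j_{il}=S^je^0_{il}S^{-j}$. Define unitaries
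\[
t_j=e^j_{00}+\sum_{i=1}^sy_{j,i}\,e^j_{ii},\qquad W_j=t_{j-1}\cdots t_0,\qquad T=W_m.
\]
Since $t_{j'}$ commutes with each $e^j_{il}$ for $j'\neq j$, we have $T^*e^j_{0i}T=W_j^*y_{j,i}W_j\,e^j_{0i}$, and hence
\[
\sum_{l=0}^se^j_{l0}\,T^*e^j_{0i}T\,e^j_{il}=W_j^*y_{j,i}W_j\qquad(1\leq i\leq s).
\]
Replacing each $e^j_{il}$ on the left by $ve^0_{il}v^*$ gives a tuple $p(v)$ of $*$-polynomials with $p(S^j)=W_j^*y_jW_j$. Its form depends only on $r$, and its parameters are $T$ and the $e^0_{il}$. By Lemma \ref{cyc}, we may form
\[
\psi(x)=\inf_{v\in\langle S\rangle}\ \inf_{w\in U(N)}d\bigl(w^*(x,a)w,\ p(v)\bigr).
\]
This vanishes on $X$. Conversely, suppose that $d(w^*(x,a)w,p(S^j))\leq\delta$, and let $g=wW_j^*$. Then $d(g^*ag,a)\leq\delta$ and $d(g^*xg,x_j)\leq\delta$. The first inequality gives $d(g^*x_jg,x_j)\leq C_1\delta+\eta$, so $d(x,x_j)\leq(C_1+1)\delta+\eta$. Thus \eqref{crit} holds.
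\end{proof}

\section{Standard factors}

A set may look finite to first-order logic without being finite. In this section, we isolate a class of factors in which this does not happen.

\subsection{Codes for finite cyclic groups}
Fix a small rational $\gamma>0$. The proofs below require only that it be smaller than an absolute constant, and constants implicit in $O(\gamma)$ are absolute. Write $\varphi=\varphi_1$, and abbreviate $\sup_x(f(x)-3\varphi(x,y))$ to $\sup_{x\in y}f(x)$. For an integer $K$ to be chosen shortly, let $\kappa(y)$ be the infimum, over $D$-tuples $q$, of the maximum of
\begin{align*}
\kappa_1&=\sup_x\inf_{x'}\max\bigl(\varphi(x',y),\,|d(x,x')-\varphi(x,y)|\bigr),\\
\kappa_2&=\sup_{x\in y}\,\sup_{x'\in y}\bigl(\min(d(x,x'),|\tau(x^*x')|)+1-\|x\|_2\bigr),\\
\kappa_3&=\sup_{x\in y}\,\sup_z\bigl(\|[x,z]\|_2-K\max_i\|[q_i,z]\|_2\bigr),\\
\kappa_4&=\sup_{s\in U}\,\inf_{w\in U}\,\sup_{x\in y}\bigl(\|wxw^*-xsxs^*\|_2-K\max_{i,j}\|[q_i,sq_js^*]\|_2\bigr).
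\end{align*}
Call $y$ a \textbf{code} if $\kappa(y)<\gamma$, and put $S_y=\{x:\varphi(x,y)<\gamma\}$. By $\kappa_2$, points of $S_y$ have $2$-norm greater than $1-7\gamma$, and any two of them either are $7\gamma$-close or have inner product less than $7\gamma$ in modulus. In the latter case, their distance exceeds $1$. Thus $S_y$ splits into clusters; let $X_y$ contain one point of each. By $\kappa_1$,
\begin{equation}\label{code}
|\varphi(\cdot,y)-d(\cdot,X_y)|\leq8\gamma.
\end{equation}

\begin{lem}\label{true}
One can choose $K$ so that the following holds. Let $c$ be the cyclic shift in a subfactor $A\cong M_m(\bC)$ of a McDuff factor $N$. If $|\varphi(\cdot,y)-d(\cdot,\langle c\rangle)|\leq\gamma/100$, then $\kappa(y)\leq\gamma/2$ and $|X_y|=m$.
\end{lem}

\begin{proof}
Let $q$ be an expander for $A$. The bounds on $\kappa_1,\kappa_2,\kappa_3$ are clear once $K\geq2C_0$. For $\kappa_4$, fix $s$ and let $\delta=\max_{i,j}\|[q_i,sq_js^*]\|_2$. Applying Fact \ref{exp} to $A$ and then to $sAs^*$ gives $\|[x,sx's^*]\|_2\leq4C_0^2\delta$ for $x,x'\in(A)_1$. We apply Lemma \ref{pert}(1),(2) to $E_{A'\cap N}\circ\Ad(s)$. If $\delta$ is at most some $\delta_0=\delta_0(\gamma)$, we obtain a unital embedding $\rho:A\to A'\cap N$ within $\gamma/4$ of $\Ad(s)|_A$. The unitaries $c$ and $c\rho(c)$ have the same distribution, and any $w$ conjugating the first to the second is as required. The case $\delta>\delta_0$ is covered by taking $K\geq2/\delta_0$.
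\end{proof}

\begin{defn}
A McDuff factor is \textbf{standard} if $X_y$ is finite for every code $y$.
\end{defn}

\subsection{Wreath products are standard}

\begin{prop}\label{wr}
Every McDuff factor of the form $Q\wr S_\infty$ is standard.
\end{prop}

\begin{proof}
Suppose that $y$ is a code, as witnessed by $q$, and that $X_y$ is infinite. Choose $n$ such that each $q_i$ is within $\gamma/4K$ of $Q_n$. By $\kappa_3$, each $x\in X_y$ commutes with $U(Q_{>n})$ up to $5\gamma$, so $d(x,Q_n)\leq5\gamma$. Apply $\kappa_4$ to the permutation unitary $s$ that exchanges $i$ and $n+i$ for all $i\leq n$. We obtain a unitary $w$ and contractions $v_1,v_2,\dots\in Q_n$ with
\begin{equation}\label{dbl}
\langle v_i,v_j\rangle=\delta_{ij}+O(\gamma),\qquad\|wv_iw^*-v_isv_is^*\|_2=O(\gamma).
\end{equation}
By the Kaplansky density theorem, we may assume that $w$ lies in the C$^*$-algebra generated by $Q^{(1)},\dots,Q^{(n')}$ and $S_{n'}$, for some $n'\geq2n$.

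We count the number of tensor legs in which a sequence escapes to infinity. Let $\mathcal H$ be the Hilbert space $\omega$-ultrapower of $L^2(Q_{n'})=L^2(Q)^{\otimes n'}\otimes\ell^2(S_{n'})$. For a finite-dimensional subspace $E\subseteq Q$, projecting onto $E$ in the $j$th leg defines a projection on $\mathcal H$. Let $e_j$ be the supremum of these over all $E$. The $e_j$ commute with each other and with left and right multiplication by each $Q^{(i)}$, while multiplication by permutation unitaries permutes them. Hence $\nu=\sum_j(1-e_j)$ commutes with $\Ad(w)$.

Let $\mu$ be the spectral measure of $\nu$ at $\xi=(v_i)_\omega$. Its total mass is between $1/2$ and $1$. Moreover, $\mu\{0\}$ is the squared norm of the weak limit of the $v_i$, which is $O(\gamma)$. As $v_isv_is^*=v_i\otimes v_i$, the spectral measure at $\zeta=(v_isv_is^*)_\omega$ is $\mu*\mu$. Let $m$ be least with $\mu[0,m]\geq1/2$. Then
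\[
(\mu*\mu)[0,m]\leq2\mu\{0\}+\mu[1,m-1]^2\leq\tfrac14+O(\gamma).
\]
Applying $1_{[0,m]}(\nu)$, we find that $\|w\xi w^*-\zeta\|\geq2^{-1/2}-\frac12-O(\gamma)$. This contradicts \eqref{dbl}.
\end{proof}

\subsection{Arithmetical models are standard}

\begin{prop}\label{ar}
If $M$ is standard and $N\equiv M$ is arithmetical, then $N$ is standard.
\end{prop}

\begin{proof}
We first interpret arithmetic in $M$. Let $X,X'$ be nonempty finite $1$-separated sets of tuples from $(M)_1$, and let $r$ be the sum of the two lengths. Consider
\[
\inf_z\max\Bigl(\sup_{x\in X}\inf_{x'\in X'}\varphi_r(x,x',z),\ \sup_{\substack{x_1,x_2\in X\\x'\in X'}}\bigl(\min(1,d(x_1,x_2))-\varphi_r(x_1,x',z)-\varphi_r(x_2,x',z)\bigr)\Bigr).
\]
If $|X|\leq|X'|$, this is $0$, as one sees by applying Theorem \ref{C} to the graph of an injection. Otherwise it is at least $1/3$, by the pigeonhole principle. By \eqref{code}, we can evaluate it up to $O(\gamma)$ by a formula when each of $X,X'$ has the form $X_y$, or $X_y\times X_{y'}$, or $(X_y\times\{1\})\cup(X_{y'}\times\{-1\})$. Composing with piecewise linear functions, we obtain formulas that take the value $0$ or $1$ on codes according as the relations
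\[
|X_y|=|X_{y'}|,\qquad|X_y|+|X_{y'}|=|X_{y''}|,\qquad|X_y|\cdot|X_{y'}|=|X_{y''}|
\]
hold or fail. Translate all formulas of arithmetic by rendering $\neg\psi$ as $1-\psi$, conjunction as $\max$, and $\exists y\,\psi$ as $\inf_y\min(1,(2\kappa(y)/\gamma-1)_+ +\psi)$. By Lemma \ref{true}, every positive integer has a code with $\kappa\leq\gamma/2$. Hence the translation is $\{0,1\}$-valued on codes and computes truth in $(\bN_{\geq1},+,\cdot)$.

Since $N\equiv M$, the translated formulas are $\{0,1\}$-valued on the codes of $N$ as well. By induction on formulas, they compute truth in the structure $\mathfrak N$ formed by these codes modulo the translated equality. Thus $\mathfrak N\equiv(\bN_{\geq1},+,\cdot)$.

The equivalence classes of codes are open, so each contains a tuple from the dense sequence of $N$. The values of each of our formulas on such tuples are arithmetical, since quantifiers may be restricted to this sequence. So $\mathfrak N$ has an arithmetical presentation. By Feferman's version of Tennenbaum's theorem \cite{Fe}, it follows that $\mathfrak N\cong\bN_{\geq1}$. (Otherwise, every arithmetical set would have the form $\{n:\text{the $n$th prime divides }b\}$ for some $b\in\mathfrak N$, and the arithmetical hierarchy would collapse.)

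Every code $y$ in $N$ therefore satisfies the translation of ``$y=n$'' for some integer $n$. In $M$, this implies that $S_y$ does not contain $n+1$ points at mutual distances greater than $1/2$. The same implication holds in $N$, so $X_y$ is finite.
\end{proof}

\section{Approximate homomorphisms and commuting conjugates}

A map $\Phi:(M)_1\to(N)_1$ between the unit balls of tracial von Neumann algebras is an \textbf{$\ep$-homomorphism} if it changes the trace of every $*$-monomial of degree at most four by at most $\ep$. Let $p$ be a $*$-polynomial of degree at most two, in any number of variables, whose coefficients have $\ell^1$-norm $\lambda$. Then $\|p(\Phi(x))\|_2^2$ and $\|p(x)\|_2^2$ differ by at most $\lambda^2\ep$. So, up to $o(1)$ in $2$-norm, $\Phi$ preserves the unit, adjoints, products, distances, and absolutely convex combinations of any length.

\begin{thm}\label{stab}
Let $B\subseteq M$ be II$_1$ factors, and suppose that there are $w_1,w_2,\dots\in U(M)$ such that the algebras $w_jBw_j^*$ commute pairwise. Let $N$ be any tracial von Neumann algebra and let $\Phi:(M)_1\to(N)_1$ be an $\ep$-homomorphism. Then there is a normal c.p.\ contraction $\Psi:B\to N$ with $\|\Psi(x)-\Phi(x)\|_2=o(1)$ on $(B)_1$.
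\end{thm}

We keep this notation for the rest of the section.

\subsection{Linearity}

\begin{lem}\label{ab}
There is $\delta=o(1)$ such that, for every finite-dimensional abelian subalgebra $A\subseteq M$, there is a linear map $\Lambda_A:M\to N$ with $\|\Lambda_A(x)\|_2\leq\sqrt2\,\|x\|_2$ on $M$ and
\[
\|\Lambda_A(x)-\Phi(x)\|_2\leq d(x,A)+\delta\qquad\text{for }x\in(M)_1.
\]
\end{lem}

\begin{proof}
Let $p_1,\dots,p_n$ be the atoms of $A$, and identify $u\in\{\pm1\}^n$ with $\sum u_ip_i$. Let $W_l$ be the squared $L^2$-norm of the degree $l$ part of the Walsh expansion of $u\mapsto\Phi(u)$. Testing on $t$-correlated random pairs $u,u'$ gives $|\sum_lW_lt^l-t|\leq\ep$ for $t\in[0,1]$. Since $\sum_lW_l\leq1$, the cases $t=0$ and $t=1/2$ give $W_1\geq1-8\ep$.

Put $b_i=\bE\,u_i\Phi(u)$ and define $\Lambda(p_i)=b_ib_i^*$. Since $\sum b_ib_i^*\leq\bE\,\Phi(u)\Phi(u)^*\leq1$, the map $\Lambda:A\to N$ is a positive contraction. For $x\in\{\pm1\}^n$, the element $\Lambda(x)=\bE\,(\sum_ix_iu_ib_i)\Phi(u)^*$ is within $\sqrt{8\ep}$ of $\bE\,\Phi(xu)\Phi(u)^*$, and thus within $o(1)$ of $\Phi(x)$. By convexity, this extends to $(A)_1$.

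Let $p$ be the sum of the atoms with $\tau(\Lambda(p_i))>2\tau(p_i)$. Since $\tau(\Lambda(p))=\tau(p)+o(1)$, we have $\tau(\Lambda(p))=o(1)$. In view of the inequality $\|\Lambda(x)\|_2^2\leq\tau(\Lambda(x^*x))$, the map $\Lambda_A(x)=\Lambda((1-p)E_A(x))$ is as desired.
\end{proof}

\begin{lem}\label{lin}
For every finite $X\subseteq(B)_1$, there is a linear map $L:B\to N$ with $\|L(x)-\Phi(x)\|_2=o(1)$ for $x\in X$. The bound does not depend on $X$.
\end{lem}

\begin{proof}
We set $L(1)=1$, and may assume that $X$ consists of self-adjoint elements with trace zero and finite spectrum. Let $\delta>0$ be as in Lemma \ref{ab} and put $T=\delta^{-1/2}$. Suppose that $S=S^*\in M$ has $\tau(S^4)\leq3$, and let $S_T$ be its truncation to $[-T,T]$. Then $\|S-S_T\|_2\leq\sqrt3/T$. Hence Lemma \ref{ab} gives
\begin{equation}\label{cmp}
d(S,A)\leq1/T\quad\Longrightarrow\quad\|\Lambda_A(S)-T\Phi(S_T/T)\|_2\leq6/T+T\delta=7\sqrt\delta.
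\end{equation}

For $h\in B$ of trace zero and $e\in\{\pm1\}^n$, put $h_j=w_jhw_j^*$ and $S_e(h)=n^{-1/2}\sum_{j\leq n}e_jh_j$. Commuting subfactors are independent, so for $h,h'\in X$ we have
\[
\tau(S_e(h)^4)\leq3,\qquad\|[S_e(h),S_e(h')]\|_2\leq2/\sqrt n.
\]
Truncation is $1$-Lipschitz, so the truncations at level $4T$ obey the same commutator bound. A bounded tuple of self-adjoint elements with sufficiently small commutators is close to a finite-dimensional abelian algebra, since such subalgebras of $M^\omega$ lift. For large $n$, we may therefore choose for every $e$ a finite-dimensional abelian algebra $A_e$ within $1/T$ of all $S_e(h)$, $h\in X$. On the other hand, for fixed $h\in X$, all $S_e(h)$ lie in the finite-dimensional abelian algebra $A^h$ generated by $h_1,\dots,h_n$. By \eqref{cmp},
\[
\Bigl\|\Lambda_{A_e}(S_e(h))-n^{-1/2}\sum_je_j\Lambda_{A^h}(h_j)\Bigr\|_2\leq14\sqrt\delta\qquad(h\in X,\ e\in\{\pm1\}^n).
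\]
The maps $L_j(h)=\sqrt n\ \bE_e\,e_j\Lambda_{A_e}(S_e(h))$ are linear in $h$. By Bessel's inequality,
\[
\frac1n\sum_j\|L_j(h)-\Lambda_{A^h}(h_j)\|_2^2\leq196\,\delta\qquad(h\in X).
\]
Finally, $\Lambda_{A^h}(h_j)$ is within $o(1)$ of $\Phi(w_j)\Phi(h)\Phi(w_j)^*$. So $L(h)=\frac1n\sum_j\Phi(w_j)^*L_j(h)\Phi(w_j)$ works.
\end{proof}

\subsection{Complete positivity}
Call an $N$-valued sesquilinear form $\cK$ \emph{positive} if all the matrices $[\cK(x_i,x_j)]$ are positive. We take such forms to be linear in the second variable.

\begin{lem}\label{form}
There is a positive form $\cK:B\times B\to N$ such that, for all $u,v\in U(B)$, we have $\cK(u,u)=\cK(1,1)\leq1$ and $\|\cK(u,v)-\Phi(u^*v)\|_1=o(1)$.
\end{lem}

\begin{proof}
Fix a finite set $F\subseteq U(B)$ containing $1$ and an integer $n$. Let $L$ be given by Lemma \ref{lin} for the products of $n$ elements of $F$. Let $u_1,\dots,u_n$ be independent and uniform in $F$, and consider the positive martingale
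\[
Y_j=\bE\bigl[\,|L(u_n\cdots u_1)|^2\ \big|\ u_1,\dots,u_j\bigr].
\]
For positive $x,y\in N$, put $\Delta(x,y)=(1+x)^{-1/2}(x-y)(1+y)^{-1}$. The resolvent identity gives
\[
(1+x)^{-1}=(1+y)^{-1}-(1+y)^{-1}(x-y)(1+y)^{-1}+\Delta(x,y)^*\Delta(x,y).
\]
Taking traces and expectations and telescoping, we get $\sum_{j<n}\bE\|\Delta(Y_{j+1},Y_j)\|_2^2\leq1$. We can thus fix $j$ and a value $a$ of $u_j\cdots u_1$ with the following property. If $b=u_n\cdots u_{j+2}$, if $Z_u=\bE_b|L(bua)|^2$, and if $Z$ is the average of the $Z_u$ over $u\in F$, then
\[
\|\Delta(Z_u,Z)\|_2^2\leq|F|/n\qquad(u\in F).
\]

We have $\|Z-1\|_1=o(1)$. So $c=1_{[1/2,2]}(Z)Z^{-1/2}$ satisfies $\|c\|\leq\sqrt2$ and $\|c-1\|_2=o(1)$. Define
\[
T_b(x)=L(bxa)\,c\,\Phi(a)^*,\qquad\cK_{F,n}(x,y)=\bE_b\,T_b(x)^*T_b(y).
\]
This form is positive. For $u,v\in F$, we have $\|T_b(u)-\Phi(bu)\|_2=o(1)$, whence $\|\cK_{F,n}(u,v)-\Phi(u^*v)\|_1=o(1)$. Since $Z_u\leq|F|Z$, we have $\cK_{F,n}(u,u)\leq|F|$. Moreover,
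\[
\|c(Z_u-Z)c\|_1\leq\|c(1+Z_u)^{1/2}\|_2\,\|\Delta(Z_u,Z)\|_2\,\|(1+Z)c\|=O\bigl(\sqrt{|F|/n}\bigr),
\]
and $cZc$ is a projection that does not depend on $u$. A pointwise weak$^*$ limit point as $n\to\infty$ is therefore a positive form on the span of $F$ that has the required properties for $u,v\in F$. Now take a pointwise weak$^*$ limit point as $F$ increases to $U(B)$.
\end{proof}

We use the following theorem of Goldstein \cite{Go}. Let $V$ be a bounded bilinear form on a C$^*$-algebra such that $V(x,y)=0$ for all self-adjoint $x,y$ with $xy=0$. Then $V(x,y)=f(xy)+g(yx)$ for some bounded functionals $f,g$.

\begin{proof}[Proof of Theorem \ref{stab}]
Let $\cK$ be as in Lemma \ref{form}. If $p,q\in B$ are orthogonal projections, then $\cK(u,u)$ is constant on the unitaries $u=z_1p+z_2q+(1-p-q)$, so $\cK(p,q)=0$. By spectral theory, Goldstein's theorem applies to $(x,y)\mapsto\chi(\cK(x^*,y))$ for every $\chi\in N_*$. Thus
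\[
\chi(\cK(vx,vy))=f(x^*y)+g(vyx^*v^*)\qquad(v\in U(B)).
\]
By Dixmier's theorem, there is a net of finitely supported probability measures $\mu_\alpha$ on $U(B)$ with $\int vzv^*\,d\mu_\alpha(v)\to\tau(z)$ in norm for all $z\in B$. Hence $\int\cK(vx,vy)\,d\mu_\alpha(v)$ converges weak$^*$ to an element that depends only on $x^*y$; call it $\Psi(x^*y)$. Since $\cK$ is positive, $\Psi$ is a c.p.\ contraction. It is within $o(1)$ of $\Phi$ on $U(B)$ in $1$-norm, hence in $2$-norm, and hence on all of $(B)_1$.

In particular, $\|\tau\circ\Psi-\tau\|=o(1)$. The singular part $\Psi_s$ of $\Psi$ therefore satisfies $\|\Psi_s\|_{\infty,2}^2\leq\tau(\Psi_s(1))=o(1)$, and we may replace $\Psi$ by its normal part.
\end{proof}

\section{Lifting isomorphisms of ultrapowers}

Let $\sN$ be the $\cU$-ultrapower of $(\bN,+,\cdot)$. For $m=(m_k)_\cU\in\sN$, a family $(x_i)_{i<m}$ in $(M^\cU)_1^r$ is \textbf{internal} if there are finite families $(x_{k,i})_{i<m_k}$ in $(M)_1^r$ with $x_i=(x_{k,i_k})_\cU$ for all $i=(i_k)_\cU<m$. A \textbf{pseudofinite} set is the range of an internal family. Internal subsets of $(\sN)^r$ are ultraproducts of subsets of $\bN^r$. We use repeatedly that an identity holding for all $i<m$ holds asymptotically in $k$, uniformly in $i<m_k$.

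\begin{lem}\label{psf}
If $M$ and $N$ are standard, then every isomorphism $\theta:M^\cU\to N^\cU$ maps pseudofinite sets to pseudofinite sets.
\end{lem}

\begin{proof}
Let $X\neq\emptyset$ be pseudofinite. By Theorem \ref{C} and \L o\'s' theorem, $d(\cdot,X)=\varphi_r(\cdot,y)$ for some $y$. So $d(\cdot,\theta(X))=\varphi_r(\cdot,y')$, where $y'=\theta(y)=(y'_k)_\cU$. By \L o\'s' theorem again, there are $\delta_k\to0$ such that every $x\in(N)_1^r$ is within $\varphi_r(x,y'_k)+\delta_k$ of $Y_k=\{x':\varphi_r(x',y'_k)<\delta_k\}$. It follows that $\theta(X)=\prod_\cU Y_k$. It remains to make the $Y_k$ finite.

First let $X=\{c^i:i<m\}$, where $c_k$ is the cyclic shift in a copy of $M_{m_k}(\bC)$. By Lemma \ref{true}, $\kappa(y)\leq\gamma/2$. So for almost all $k$, the tuple $y'_k$ is a code and $Y_k\subseteq S_{y'_k}$. As $N$ is standard, a maximal $1$-separated subset of $Y_k$ is finite. The ultraproduct of these subsets is all of $\theta(X)$, because distinct points of $\theta(X)$ are at distance $\sqrt2$.

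For a general internal family $(x_i)_{i<m}$, the first paragraph shows that the image of $\{(c^i,x_i):i<m\}$ is an ultraproduct of sets $\Gamma_k$. For each point of the finite set just constructed, select one element of $\Gamma_k$ whose first coordinate is within $1/2$ of it. The remaining coordinates of the selected elements form finite sets with ultraproduct $\{\theta(x_i):i<m\}$.
\end{proof}

\begin{prop}\label{sigma}
In the situation of Lemma \ref{psf}, there is an automorphism $\sigma$ of $\sN$ such that $(\theta(x_{\sigma^{-1}(j)}))_{j<\sigma(m)}$ is internal whenever $(x_i)_{i<m}$ is.
\end{prop}

\begin{proof}
Fix a Haar unitary $z\in M$, so that $z^i\in M^\cU$ makes sense for $i\in\sN$. For each $m$, the image under $\theta$ of $\{(z^i,z^j):i\leq j<m\}$ is a pseudofinite linear order on a $\sqrt2$-separated set. Enumerating it in increasing order in each coordinate, we get an internal family $(z'_j)_{j<m'}$ and an order isomorphism $\sigma_m:[0,m)\to[0,m')$ with $\theta(z^i)=z'_{\sigma_m(i)}$. Equality between members of such separated families is an internal relation, since it can be tested coordinatewise by the condition $d<1/2$. An internal order isomorphism between initial segments is the identity. Hence the $\sigma_m$ are restrictions of one order embedding $\sigma$ of $\sN$ onto an initial segment, and $m'=\sigma(m)$.

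If $(x_i)_{i<m}$ is internal, then $\{(z'_{\sigma(i)},\theta(x_i)):i<m\}$ is pseudofinite. Selecting coordinatewise, for each $j$, a member whose first entry is within $1/2$ of $z'_j$ shows that $(\theta(x_{\sigma^{-1}(j)}))_{j<\sigma(m)}$ is internal. In the same way, $\sigma$ maps internal subsets of $[0,m)^3$ to internal sets. So it maps the graphs of addition and multiplication on $[0,m)$ to internal relations obeying the usual recursions. By induction in each coordinate, these are the graphs of addition and multiplication.

Finally, let $\sigma'$ be the map associated with $\theta^{-1}$. Then $\sigma\sigma'$ is an order embedding onto an initial segment, and reindexing by it takes internal families in $N^\cU$ to internal families. Applying this to the powers of a Haar unitary shows that $\sigma\sigma'$ is internal on each $[0,m)$, and so it is the identity. Thus $\sigma$ is onto.
\end{proof}

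From now on, $G$ is as in Theorem \ref{A}, $P=L(G)$, and $M=P\wr S_\infty$. The factor $M$ is arithmetical, and it is standard by Proposition \ref{wr}. It is the closure of the union of the property (T) factors $P_n=L(G\wr S_n)$, each of which has infinitely many commuting conjugates in $M$.

\begin{thm}\label{lift}
If $N\equiv M$ is standard, then there is an isomorphism $\theta:M^\cU\to N^\cU$ whose restriction to $\prod_\cU P_{n_k}$, for every choice of integers $n_k\geq1$, is induced by normal c.p.\ contractions $P_{n_k}\to N$.
\end{thm}

\begin{proof}
Take any isomorphism $\theta_0$, with associated $\sigma$. Let $(a_i)$ witness that $M$ is arithmetical, and extend it to $i\in\sN$. Every element of $(M^\cU)_1$ equals $a_i$ for some $i\in\sN$. Since $\sigma$ preserves arithmetical relations, the assignment $a_i\mapsto a_{\sigma(i)}$ preserves joint moments and so defines an automorphism $\hat\sigma$ of $M^\cU$. Put $\theta=\theta_0\hat\sigma^{-1}$. By Proposition \ref{sigma},
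\begin{equation}\label{int}
(\theta(a_i))_{i<m}\text{ is internal for every }m\in\sN.
\end{equation}

Fix $(n_k)$, Kazhdan sets $F_k\subseteq P_{n_k}$, and contractions $x_k\in P_{n_k}$. Choose $l\in\sN$ such that $\{a_i:i<l\}$ contains $\prod_\cU F_k$ and $x=(x_k)_\cU$. Let $(b_{k,i})_{i<l_k}$ represent $(\theta(a_i))_{i<l}$.

\smallskip
\noindent\textbf{Claim.} Let $\ep>0$. For almost all $k$, the following holds for \emph{every} integer $m\geq l_k$. There are contractions $(b'_i)_{i<m}$ in $N$ whose $*$-moments of degree at most four are within $\ep$ of those of $(a_i)_{i<m}$, and such that $\|b'_i-b_{k,i}\|_2<\ep$ for $i<l_k$.
\smallskip

Indeed, otherwise we could choose a counterexample $m_k$ for almost all $k$. Representatives of the family \eqref{int} for $m=(m_k)_\cU$ would then give a contradiction.

Let $m\to\omega$ in the Claim, and extend from the dense sequence to $(M)_1$ by choosing nearby points. We obtain $\ep_k$-homomorphisms $\Phi_k:(M)_1\to(N^\omega)_1$, with $\ep_k\to0$, such that $\max_{i<l_k}\|\Phi_k(a_i)-b_{k,i}\|_2\to0$. Apply Theorem \ref{stab} with $B=P_{n_k}$ and compose with $E_N:N^\omega\to N$. Since the $b_{k,i}$ lie in $N$, this gives normal c.p.\ contractions $\Theta^x_k:P_{n_k}\to N$ whose ultraproduct $\Theta^x$ agrees with $\theta$ on $\prod_\cU F_k$ and at $x$.

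Given a second element $x'$, apply Lemma \ref{T} to $\frac12(\Theta^x_k+\Theta^{x'}_k)$. It shows that $\frac12(\Theta^x(u)+\Theta^{x'}(u))$ has $2$-norm one for every unitary $u\in\prod_\cU P_{n_k}$. By the parallelogram law, $\Theta^x=\Theta^{x'}$. Hence $\Theta^x(x')=\theta(x')$ for all $x'$.
\end{proof}

\section{Elementary equivalence implies isomorphism}

\subsection{Good embeddings}

\begin{defn}
A unital embedding $\rho:P_n\to N$ is \textbf{good} if $\rho(P^{\otimes n})'\cap N$ is a factor that commutes with $\rho(P_n)$.
\end{defn}

The inclusion $P_n\subseteq M$ is good. If $\rho$ is good and $l\leq n$, then $\rho(P^{\otimes l})'\cap N$ is a factor, since its center is contained in the center of $\rho(P^{\otimes n})'\cap N$.

\begin{lem}\label{near}
Let $\rho:P_l\to N$ and $\rho':P_n\to N$ be good, with $l\leq n$ and $\|\rho-\rho'|_{P_l}\|_{\infty,2}\leq\ep$ for small $\ep$. Then $\Ad(u)\rho'$ extends $\rho$ for some unitary $u$ with $\|u-1\|_2=o(1)$.
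\end{lem}

\begin{proof}
By Lemma \ref{pert}(3), we may assume that the embeddings agree on $P^{\otimes l}$. For $s\in S_l$, the unitary $\chi(s)=\rho(u_s)^*\rho'(u_s)$ commutes with $\rho(P^{\otimes l})$. By goodness, both $\rho(u_s)$ and $\rho'(u_s)$ commute with $\rho'(P^{(j)})$ for $l<j\leq n$ and with $\rho'(P^{\otimes n})'\cap N$. So $\chi(s)$ is a scalar. Thus $\chi$ is a character of $S_l$ that is uniformly close to $1$, and hence trivial.
\end{proof}

\begin{lem}\label{hom}
Let $n\geq2$ and let $\alpha:P_n\to M$ be good. If there is a nonzero $v\in M$ with $\alpha(x)v=vx$ for all $x\in P_2$, then $\alpha$ is the restriction of an inner automorphism of $M$.
\end{lem}

\begin{proof}
The hypotheses are unaffected by composing $\alpha$ with inner automorphisms. Suppose that $\alpha$ is the identity on $P^{\otimes i}$, where $0\leq i<n$. Then $\beta=\alpha|_{P^{(i+1)}}$ and the inclusion of $P^{(i+1)}$ are two embeddings into $P_{>i}$ with factorial relative commutant. They have a nonzero intertwiner in $M$, namely $v'=\alpha(u_t)vu_t^*$ for $t=(1\ \ i{+}1)$.

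Let $\mathcal H_j\subseteq L^2(M)$ be the closed span of the $P^{\otimes\infty}u_s$ with $s(i+1)=j$. For $j\leq i$, this is a $P_{>i}$-$P^{(i+1)}$-bimodule on which the right action takes place in the $j$th leg, while the left action does not involve that leg. It is thus coarse and contains no nonzero intertwiner. Hence $v'\in\bigoplus_{j>i}\mathcal H_j$. This space is spanned by products $ab$ with $a\in P_{>i}$ and $b\in(P^{(i+1)})'\cap M$. So some $E_{P_{>i}}(v'b^*)$ is a nonzero intertwiner in $P_{>i}$. As in Lemma \ref{pert}(3), the two embeddings are then unitarily conjugate in $P_{>i}$.

By induction, we may assume that $\alpha$ is the identity on $P^{\otimes n}$. By goodness, $\alpha(u_s)u_s^*$ is central in $P_{>n}$, so $\alpha(u_s)=\chi(s)u_s$ for a character $\chi$ of $S_n$. Now $v$ commutes with $P^{\otimes2}$, hence with $u_{(1\,2)}$. So $\chi$ is trivial.
\end{proof}

\begin{lem}\label{good}
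Let $N$ be McDuff and let $\Theta:\prod_\cU P_{n_k}\to N^\cU$ be a unital $*$-homomorphism induced by normal c.p.\ contractions. Suppose that $\Theta(\prod_\cU P^{\otimes n_k})'\cap N^\cU$ is a factor commuting with the range of $\Theta$. Then $\Theta$ is induced by good embeddings.
\end{lem}

\begin{proof}
By Lemma \ref{pert}(1), $\Theta$ is induced by unital embeddings $\rho_k:P_{n_k}\to p_kN^\infty p_k$ with $\|p_k-1\|_2\to0$. Let $C_k$ and $C_k^0$ be the relative commutants of $\rho_k(P^{\otimes n_k})$ and $\rho_k(P_{n_k})$. Then $C_k^0$ is the algebra of fixed points for the action of $S_{n_k}$ on $C_k$, and $\prod_\cU C_k=\prod_\cU C_k^0$ is a factor. So $Z(C_k)$ has an atom $z_k$ with trace tending to $1$, which must be fixed by $S_{n_k}$.

Apply Lemma \ref{pert}(4) to $C_k^0z_k\subseteq C_kz_k$. By uniqueness, the resulting projection $f_k$ is fixed by $S_{n_k}$, so it lies in $C_k^0$. Thus $\rho_k(\cdot)f_k$ is a good embedding into the McDuff factor $f_kN^\infty f_k$. By property (T), central sequences of this factor lie asymptotically in the relative commutant, which is therefore of type II$_1$. We conclude by Lemma \ref{pert}(2), whose construction preserves goodness.
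\end{proof}

\subsection{Proof of Theorem \ref{A}}
Clearly (1) implies (2) and (3). By Propositions \ref{wr} and \ref{ar}, either of (2) and (3) implies that $N$ is standard. It therefore suffices to prove:

\begin{thm}
Every standard factor $N\equiv M$ is isomorphic to $M$.
\end{thm}

\begin{proof}
Let $\theta$ be as in Theorem \ref{lift}. By Lemma \ref{good}, its restriction to any $\prod_\cU P_{n_k}$ is induced by good embeddings. Fix good embeddings $\rho^0_k:P_2\to N$ inducing $\theta$ on $P_2^\cU$, and fix $\ep$ small enough for Lemma \ref{pert}(4).

\smallskip
\noindent\textbf{Claim.} For almost all $k$, the following holds. If $\rho:P_l\to N$ is a good extension of $\rho^0_k$ and $z\in(N)_1$, then $\rho$ has a good extension $\rho':P_n\to N$ with $n>l$ and $d(z,\rho'(P_n))<\ep$.
\smallskip

Suppose not, and choose counterexamples $\rho_k:P_{l_k}\to N$ and $z_k$, with ultraproducts $\rho$ and $z$. Let $F_k$ be Kazhdan sets for $P_{l_k}$. By Lemma \ref{psf}, the set $\theta^{-1}\rho(\prod_\cU F_k)$ is pseudofinite, so it lies in some $\prod_\cU P_{n_k}$. Let $\pi_k$ be good embeddings inducing $\theta$ on this algebra. The unital c.p.\ maps
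\[
\pi_k^{-1}\circ E_{\pi_k(P_{n_k})}\circ\rho_k:P_{l_k}\to M
\]
asymptotically preserve the $2$-norm on $F_k$. By Lemma \ref{T}, they do so on all unitaries, and therefore they induce $\alpha=\theta^{-1}\rho$. Since the $\rho_k$ are good, $\alpha$ satisfies the hypothesis of Lemma \ref{good}. So it is induced by good embeddings $\alpha_k:P_{l_k}\to M$. As $\alpha$ is the identity on $P_2^\cU$, Lemmas \ref{pert}(3) and \ref{hom} show that $\alpha$ is the restriction of $\Ad(u)$ for some $u\in U(M^\cU)$.

Enlarge $n_k$ so that $n_k>l_k$ and $\prod_\cU P_{n_k}$ contains $u$ and $\theta^{-1}(z)$, and choose the $\pi_k$ anew. Write $u=(u_k)_\cU$ with $u_k\in U(P_{n_k})$. The embeddings $\pi_k\circ\Ad(u_k)$ are good. Their ultraproduct extends $\rho$ and has $z$ in its range. By Lemma \ref{near}, conjugating them by unitaries tending to $1$ makes them extend $\rho_k$ exactly. This contradicts the choice of $\rho_k$ and $z_k$, and proves the Claim.

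Fix one $k$ as in the Claim and apply it repeatedly, with $z$ running through a dense sequence in $(N)_1$. The resulting chain of embeddings defines an embedding $\pi:M\to N$ with $d(z,\pi(M))\leq\ep$ on $(N)_1$. By Lemma \ref{pert}(4), a corner of $N$ is isomorphic to $M$. Since $M$ is McDuff, it is isomorphic to all of its amplifications, so $N\cong M$.
\end{proof}

\subsection{Recovering the base}
We use Popa's intertwining relation $\prec$ from \cite[Section 2]{Po}.

\begin{prop}\label{base}
If $Q$ is a full II$_1$ factor and $Q\wr S_\infty\cong P\wr S_\infty$, then $Q$ is an amplification of $P$.
\end{prop}

\begin{proof}
Identify both wreath products with $M$ and identify $Q$ with $Q^{(1)}$. Put $A=Q\otimes Q_{>1}$. The space $L^2(M)\ominus L^2(A)$ is a multiple of the coarse $Q$-bimodule. As an $A$-bimodule, it is irreducible, because it is generated by a transposition that normalizes the subalgebra $Q^{\otimes2}\otimes Q_{>2}\subseteq A$, which has trivial relative commutant in $M$.

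Since $Q$ is full, hence non-amenable, Connes' theorems \cite{Co} show that $Q$ has spectral gap in $M$. For large $m$, the unit ball of $P_{>m}$ is thus uniformly close to $Q'\cap M$. By \eqref{comm}, that of $Q$ is uniformly close to $P_m$, and so $Q\prec P^{\otimes m}$. Let $I\neq\emptyset$ be minimal with $Q\prec P^{\otimes I}$. By \cite[Remark 3.8]{Va}, there are a unital $*$-homomorphism $\psi:qQq\to pP^{\otimes I}p$ and a nonzero partial isometry $v\in pMq$ with $\psi(x)v=vx$, such that $\psi(qQq)\not\prec_{P^{\otimes I}}P^{\otimes J}$ for all $J\subsetneq I$. Choose unitaries $w_n\in\psi(qQq)$ witnessing this for all such $J$ at once. If $sI\neq I$, then $\Ad(w_n)$ tends weakly to zero on $L^2(P^{\otimes\infty})u_s$, as one sees by integrating out a leg in $I\setminus sI$. Hence $\psi(qQq)'\cap pMp\subseteq A_I:=P_I\otimes P_{I^c}$.

It follows that $v^*v\in A$ and $vAv^*\subseteq A_I$. Both algebras are II$_1$ factors, so $v$ extends to a unitary conjugating $A$ into $A_I$. We may thus assume that $A\subseteq A_I$ and $Q\prec_{A_I}P^{\otimes I}$. The $A_I$-bimodule $L^2(M)$ splits into $|I|+1$ summands according to the value of $|sI\cap I|$, whereas over $A$ it is a sum of two irreducibles. So $|I|=1$ and $A=A_I$.

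By \cite[Proposition 12]{OP}, the relation $Q\prec_AP$ between tensor factors of $A$ implies, after a unitary conjugation in $A$, that $P^t=Q\otimes B$ for some $t>0$ and some factor $B$. The transpositions $(1\ j)$ of $Q\wr S_\infty$ are orthogonal to $A$, and they asymptotically commute with $B\subseteq Q_{>1}$ as $j\to\infty$. But $L^2(M)\ominus L^2(A)$ is coarse over $P$, hence over $P^t$. So $B$ is amenable. Being a tensor factor of a property (T) factor, it is finite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The first assertion follows from Theorem \ref{A} and Proposition \ref{base}. For the second, let $\Gamma$ be a nontrivial torsion-free hyperbolic group with property (T), let $\Gamma_0$ be the normal closure of a sufficiently large power of a nontrivial element, and put $G=\Gamma/[\Gamma_0,\Gamma_0]$. This group is recursively presented and has property (T). By \cite[Theorems 1.3 and 1.4]{CIOS}, it is ICC, and $L(G)^t\cong L(H)$ implies $G\cong H$ for every countable group $H$ and every $t>0$. Finally, if $H$ is ICC and not inner amenable, then $L(H)$ is full \cite{Ef}, so the first assertion applies to $Q=L(H)$.
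\end{proof}

\end{document}
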